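\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{const}[thm]{Construction}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Catoo}{\mathcal{C}\mathit{at}_{\infty}}
\newcommand{\BiCat}{\mathrm{BiCat}_{\infty}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fib}{\mathrm{Fib}}
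\newcommand{\Car}{\mathrm{Car}}
\newcommand{\coCar}{\mathrm{coCar}}
\newcommand{\Un}{\mathrm{Un}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\inn}{\mathrm{inn}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\coop}{\mathrm{coop}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Nsc}{\mathrm{N}^{\mathrm{sc}}}
\newcommand{\Csc}{\mathfrak{C}^{\mathrm{sc}}}
\newcommand{\mSet}{\mathrm{Set}_{\Delta}^{+}}
\setlist[enumerate]{leftmargin=*}

\title[The bicategorical Grothendieck--Lurie correspondence]
{A short proof of the bicategorical Grothendieck--Lurie correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18N65, 18N60, 18D30}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gagna, Harpaz and Lanari that the
inner and outer (co)cartesian fibrations over an \(\infty\)-bicategory
classify diagrams of \(\infty\)-categories of the four possible variances.
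In place of the scaled straightening theorem we use ordinary straightening
and the enriched Yoneda lemma. The argument needs no Gray products, no model
structure for fibrations and no decomposition of the base into cells.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Coherent diagrams of \(\infty\)-categories are usually produced by building a
cocartesian fibration and straightening it. When the base \(\B\) has
non-invertible \(2\)-morphisms, a diagram may preserve or reverse these
independently of what it does to \(1\)-morphisms, so there are four kinds of
diagram to classify. Gagna, Harpaz and Lanari~\cite{GHL} matched them with
four kinds of fibration, the \emph{inner} and \emph{outer}
\emph{(co)cartesian} ones. The fibrations of each kind over \(\B\) form an
\(\infty\)-bicategory, whose \(1\)-morphisms are the functors over \(\B\)
preserving (co)cartesian edges. Our purpose is to give a simpler proof of
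their classification, which is Theorem~1 of~\cite{GHL}.

\begin{introthm}[See \S\ref{s:conclusion}]\label{t:main}
There are equivalences of \(\infty\)-bicategories
\begin{align*}
\coCar^{\inn}(\B)&\simeq\Fun(\B,\Catoo), &
\Car^{\inn}(\B)&\simeq\Fun(\B^{\coop},\Catoo),\\
\coCar^{\out}(\B)&\simeq\Fun(\B^{\co},\Catoo), &
\Car^{\out}(\B)&\simeq\Fun(\B^{\op},\Catoo),
\end{align*}
natural in the \(\infty\)-bicategory \(\B\) with respect to base change of
fibrations and restriction of diagrams.
\end{introthm}

Pulling back a universal fibration gives a functor \(\Un\) from diagrams to
fibrations. It is an equivalence for two reasons. First, it preserves
colimits. To see this we view an \(\infty\)-bicategory as a simplicial
\(\infty\)-category, with the simplicial direction running along the
\emph{\(2\)-morphisms}. An inner cocartesian fibration is then an ordinary
cocartesian fibration at each level, where the claim is known. Second,
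\(\Un\) takes a corepresentable diagram to a fibration freely generated by
one object. We prove this without computing any space of functors. We single
out certain objects of fibrations, called \emph{origins}, and check that
every object is the image of an origin and that a map taking an origin to an
origin is invertible. Freeness follows formally.

We list the results that we take for granted in \S\ref{s:prelim}. In
\S\ref{s:fibrations} we translate the horn-filling definitions of~\cite{GHL}
into invariant terms and describe fibrations level by level. The
correspondence is proved in \S\ref{s:correspondence}.

\subsection*{Relation to other work}
The proof in~\cite{GHL} obtains the inner cocartesian case from Lurie's
scaled straightening Quillen equivalence~\cite[\S3]{LurieG}, after using the
Gray product to identify the fibrant objects. We replace all of this. We keep
from~\cite{GHL} the reduction to one variance by symmetry and, in
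\S\ref{s:scaled}, the use of right mapping categories and of cubes, though we
do not need its theory of weakly and strongly cartesian edges. The published
foundations of the scaled model themselves make use of scaled straightening.
They enter here only to interpret the scaled definitions, in
\S\ref{s:scaled}; with the invariant Definition~\ref{d:maps}, the proof
involves no scaled simplicial sets at all.

The closest later proofs are those of Nuiten~\cite{Nuiten} and
Gepner--Heine~\cite{GH}; see also Abell\'an--Stern~\cite{AS} and
Loubaton~\cite{Loubaton}. All of them treat more general fibrations. Our
levelwise description is Nuiten's notion of a (cocart,\,right)-fibration of
double categories. He goes on to construct a combinatorial reflection between
two kinds of double fibration and to rectify Segal copresheaves, and we need
neither step. The plan of straightening by mapping out of slices goes back to
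Giraud~\cite{Giraud} and is also that of~\cite{GH}, where the proof is an
induction on dimension within a theory enriched in the Gray product.

The freeness of lax slices is known by other methods, see
\cite[Proposition~4.1.8]{LurieG}, \cite[\S4.3]{GHL} and~\cite{AHM}. Our proof
of it ends with Freyd's argument for recognizing initial objects,
cf.~\cite{NRS}. The description of the universal fibration by representable
right fibrations is folklore. So is the recovery of \(2\)-morphisms from
products, cf.~\cite[\S2.1]{AHM}. We include proofs of both. What is offered
as new is the argument with origins, and the observation that together with
the levelwise description it reduces Theorem~\ref{t:main} to ordinary
straightening.

\section{Preliminaries}\label{s:prelim}

This section fixes notation and states the two results, (S) and (Y), on which
the proof rests. We write \(\Catoo\) for the \(\infty\)-bicategory of small
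\(\infty\)-categories and \(\Cat\) for its underlying \(\infty\)-category.
Mapping \(\infty\)-categories are denoted by \(\B(a,b)\), and mapping spaces
by \(\Map\). Bases are small unless we say otherwise, which is no restriction
after a change of universe. Outside \S\ref{s:scaled}, all notions are meant in
their homotopy invariant sense.

\subsection{Ordinary straightening}
For an \(\infty\)-category \(C\), let \(\coCar(C)\subseteq\Cat_{/C}\) consist
of the cocartesian fibrations and the functors preserving cocartesian arrows.
It is closed under limits and under the cotensors
\(X\mapsto\Fun(K,X)\times_{\Fun(K,C)}C\), with cocartesian arrows detected
componentwise. Besides such elementary properties
\cite[\S\S2.4, 3.1.2]{HTT}, we use the following.

\begin{enumerate}[label=(S)]
\item There is an equivalence \(\Fun(C,\Cat)\simeq\coCar(C)\), natural in
\(C\) and equal to the identity for \(C=\ast\)
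(\cite[Theorem~3.2.0.1]{HTT}, \cite[Appendix~A]{GHN}). The resulting total
category functor \(\Fun(C,\Cat)\to\Cat\) is a weighted colimit
\cite[Theorem~7.4]{GHN}, and so preserves colimits.
\end{enumerate}

\subsection{The levels of an \texorpdfstring{\(\infty\)}{infinity}-bicategory}
We use the standard equivalences between fibrant scaled simplicial sets,
categories enriched in marked simplicial sets \(\mSet\), and complete
\(2\)-fold Segal spaces \cite{LurieG,Haugseng}. In the last model, \(\B\) is a
Segal object \(B_\bullet\colon\Delta^{\op}\to\Cat\) such that \(B_0\) is a
space and the Segal space \(B_\bullet^{\simeq}\) is complete. The involutions
\((-)^{\op}\) and \((-)^{\co}\) reverse \(1\)- and \(2\)-morphisms
respectively. The second restricts to the identity of \(\Cat\), and the first
gives an equivalence \(\Catoo^{\co}\simeq\Catoo\).

\begin{define}
The \emph{\(m\)-th level} of \(\B\) is the Segal space
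\(\B_{[m]}=\Map([m],B_\bullet)\). It has the same objects as \(\B\), and its
mapping spaces are \(\Map([m],\B(a,b))\). In particular \(\B_{[0]}\) is the
underlying \(\infty\)-category, or \emph{core}, of \(\B\).
\end{define}

\begin{lemma}\label{l:levels}
Each \(\B_{[m]}\) is complete. The functor \(\B\mapsto\B_{[\bullet]}\) with
values in \(\Fun(\Delta^{\op},\Cat)\) is fully faithful, preserves limits, and
sends \(\infty\)-categories to constant simplicial objects.
\end{lemma}

\begin{proof}
We recall the standard argument. Let \(f\colon[m]\to\B(a,b)\) have an inverse
\(g\) in \(\B_{[m]}\). Each \(g_i\) is an equivalence, and for \(i\le j\) the
invertible \(2\)-morphism \(g_if_i\Rightarrow g_jf_j\) factors both through
\(g_if_j\) and through \(g_jf_i\). So \(f_i\Rightarrow f_j\) has a left and a
right inverse, and \(f\) lies in the union of components
\(\B(a,b)^{\simeq}\subseteq\Map([m],\B(a,b))\). Hence \(\B_{[m]}\) and
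\(\B_{[0]}\) have the same space of equivalences, which proves completeness.
The rest holds because we have only exchanged the two coordinates of a
bisimplicial space.
\end{proof}

\subsection{Diagrams}
We write \(\Fun(\B,\Catoo)\) for the internal mapping object of
\(\infty\)-bicategories, and \(h_b=\B(b,-)\). We need the enriched Yoneda
lemma in the following form.

\begin{enumerate}[label=(Y)]
\item The core of \(\Fun(\B,\Catoo)\) is presentable. Equivalences, limits,
colimits and tensors \(K\times F\) by \(K\in\Cat\) are pointwise. Restriction
to \(K\times\{\id_b\}\) is an equivalence
\(\Map(K\times h_b,F)\simeq\Map(K,F(b))\).
\end{enumerate}

Indeed, if an enriched category \(\mathbf B\) presents \(\B\), then
\(\Fun(\B,\Catoo)\) is presented by the projective model structure on
\((\mSet)^{\mathbf B}\), by a result valid for general enrichments
\cite[Corollary~A.3.4.14]{HTT}. There (Y) is immediate from the strict Yoneda
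lemma. See also~\cite{Hinich}.

\section{Inner and outer fibrations}\label{s:fibrations}

In \S\ref{s:scaled} we show that the fibrations of~\cite{GHL} model the
following invariant notion. In \S\ref{s:levelwise} we express it in terms of
levels and draw the consequences for limits and colimits.

\subsection{The scaled and the invariant definitions}\label{s:scaled}

\begin{define}\label{d:maps}
A functor \(p\colon\E\to\B\) is an \emph{inner} (resp.\ \emph{outer})
\emph{cocartesian map} if \(p_{[0]}\) is a cocartesian fibration and each
\(\E(x,y)\to\B(px,py)\) is a right (resp.\ left) fibration. Its
\emph{cocartesian arrows} are those of \(p_{[0]}\).
\end{define}

To recall the definitions of~\cite[\S2.1]{GHL}, let \(p\) be a map of scaled
simplicial sets, and consider lifting problems for horns
\(\Lambda^n_i\subseteq\Delta^n\) with \(n\ge2\). An edge \(e\) is
\emph{\(p\)-cocartesian} if those with \(i=0\), first edge \(e\) and
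\(\Delta^{\{0,1,n\}}\) thin are solvable. It is \emph{\(p\)-cartesian} if it
is \(p^{\op}\)-cocartesian. The map \(p\) is an \emph{inner} (resp.\
\emph{outer}) \emph{cocartesian fibration} if:
\begin{enumerate}[label=(\roman*)]
\item it detects thin triangles, and lifts inner horns with
\(\Delta^{\{i-1,i,i+1\}}\) thin;
\item degenerate edges are \(p\)-cocartesian and \(p\)-cartesian;
\item every edge of the base has a \(p\)-cocartesian lift with any prescribed
source;
\item regardless of scaling, it lifts all inner horns (resp.\ all horns
\(\Lambda^n_0\) with degenerate first edge and \(\Lambda^n_n\) with degenerate
last edge).
\end{enumerate}
Cartesian maps and fibrations are the opposites of cocartesian ones.

\begin{prop}\label{p:scaled}
A functor of \(\infty\)-bicategories is an inner (resp.\ outer) cocartesian
map if and only if it is equivalent over its base to an inner (resp.\ outer)
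cocartesian fibration \(p\). For such a \(p\), the \(p\)-cocartesian edges are
the \(p_{[0]}\)-cocartesian ones.
\end{prop}

We use two facts about the scaled model, in which the core consists of the
simplices all of whose triangles are thin. First, \(\E(x,y)\) is naturally
modeled by the simplicial set \(\Hom^{\triangleright}_{\E}(x,y)\) of maps
\(\Delta^{n+1}\to\E\) which send \(\Delta^{\{0,\dots,n\}}\) to \(x\) and
\(n+1\) to \(y\) \cite[\S2.3]{GHLe}. Second, a map of \(\infty\)-bicategories
is a fibration in the model structure if and only if it lifts the generating
scaled anodyne maps and is an isofibration on cores \cite[\S\S5--6]{GHLe}.
These generators are horn inclusions covered by (i) and (ii), together with
one map which only enlarges a scaling. We also need a general remark.

\begin{lemma}\label{l:transfer}
In a model category, let \(p\colon X\to Y\) and \(p'\colon X'\to Y'\) be
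fibrations between fibrant objects, and \(p\to p'\) a weak equivalence of
arrows. A lifting problem for a cofibration \(A\to A'\) against \(p\) is
solvable if the induced problem against \(p'\) is.
\end{lemma}

\begin{proof}
In the model category of objects under \(A\) and over \(Y\), the object \(A'\)
is cofibrant and \(X\to Y\times_{Y'}X'\) is a weak equivalence of fibrant
objects.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:scaled}]
Suppose that \(p\) satisfies (i)--(iv). A lifting problem for
\(\Lambda^n_i\) against the map induced on \(\Hom^{\triangleright}\) is one
for \(\Lambda^{n+1}_i\) against \(p\) which is constant on
\(\Delta^{\{0,\dots,n\}}\). In the inner case (iv) solves it for \(0<i\le n\).
In the outer case (iv) solves it for \(i=0\), and (i) for \(0<i<n\). By (i),
\(p_{[0]}\) is an inner fibration and \(p\)-cocartesian edges are
\(p_{[0]}\)-cocartesian, so \(p_{[0]}\) is a cocartesian fibration by (iii).
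Thus \(p\) satisfies Definition~\ref{d:maps}, and it is a fibration in the
model structure.

It remains to show that a model-categorical fibration \(p\) satisfying
Definition~\ref{d:maps} satisfies (i)--(iv), and that its
\(p_{[0]}\)-cocartesian edges are \(p\)-cocartesian. Condition (iii) follows
from the last claim, since \(p_{[0]}\) is a categorical fibration. By
Lemma~\ref{l:transfer} and the Quillen equivalence \(\Csc\dashv\Nsc\), we may
prove the rest for \(p=\Nsc(P)\), where \(P\colon\mathbf E\to\mathbf B\) is a
fibration of fibrant \(\mSet\)-enriched categories. On mapping objects \(P\)
is then a right (resp.\ left) fibration of simplicial sets. Such maps are
conservative, so \(p\) detects thin triangles. The other half of (i) holds for
any fibration.

Recall that \(\Csc(\Delta^n)(j,k)\) is the cube of subsets of
\(\{j,\dots,k\}\) containing \(j\) and \(k\). Put \(Q=(\Delta^1)^{n-2}\). An
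inner horn \(\Lambda^n_i\) alters only the mapping object from \(0\) to
\(n\). Writing the coordinate \(i\) first, the inclusion there is
\(\{1\}\times Q\cup\Delta^1\times\partial Q\subseteq\Delta^1\times Q\). This
is right anodyne, which proves (iv) in the inner case.

The horn \(\Lambda^n_0\) alters only the mapping objects from \(1\) to \(n\)
and from \(0\) to \(n\). Let its vertices go to \(x_0,\dots,x_n\) and its
first edge to \(e\), and put
\[
Y_k=\mathbf E(x_k,x_n),\qquad Z_k=\mathbf B(Px_k,Px_n),\qquad
L=\{0\}\times Q\cup\Delta^1\times\partial Q.
\]
We have to solve the following problem in the category of arrows of
\(\mSet\):
\[
\begin{tikzcd}
(\partial Q\to L)\ar[r]\ar[d] & (Y_1\xrightarrow{e^*}Y_0)\ar[d]\\
(Q\to\Delta^1\times Q)\ar[r]\ar[ur,dashed] & (Z_1\xrightarrow{(Pe)^*}Z_0).
\end{tikzcd}
\]
Here \(Q\) is included as \(\{1\}\times Q\). If \(Y_1=Z_1\times_{Z_0}Y_0\),
this amounts to lifting \(L\subseteq\Delta^1\times Q\) against
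\(Y_0\to Z_0\). That is the situation when \(e\) is an identity, and since the
inclusion is left anodyne we get (iv) for \(\Lambda^n_0\) in the outer case.

Now let \(e\) be \(p_{[0]}\)-cocartesian and \(\Delta^{\{0,1,n\}}\) thin. The
map \(Y_1\to Z_1\times_{Z_0}Y_0\) of right (resp.\ left) fibrations over
\(Z_1\) is an equivalence on maximal subgroupoids, hence on fibers, hence an
equivalence. The left side of the square is a projective cofibration, so by
Lemma~\ref{l:transfer} we may assume \(Y_1=Z_1\times_{Z_0}Y_0\). Thinness
marks the edge \(\Delta^1\times\{o\}\), where \(o\) is the initial vertex of
\(Q\). Every simplex \(\Delta^k\) of \(Q\) outside \(\partial Q\) begins at
\(o\). The usual filtration of the prisms \(\Delta^1\times\Delta^k\)
\cite[proof of Proposition~2.1.2.6]{HTT} therefore builds
\(\Delta^1\times Q\) from \(L\) using inner horns and horns
\(\Lambda^{k+1}_0\) with marked first edge. These are trivial cofibrations, so
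the lift exists and \(e\) is \(p\)-cocartesian.

This applies in particular to identities. For identities, the last two
paragraphs apply equally to \(P^{\op}\), which completes (ii) and (iv).
\end{proof}

The four \(\infty\)-bicategories of fibrations in Theorem~\ref{t:main} are
locally full sub-bicategories of the slice \((\BiCat)_{/\B}\). In this slice,
a functor from \(K\in\Cat\) to the mapping \(\infty\)-category from \(\E\) to
\(\E'\) is a map \(K\times\E\to\E'\) over \(\B\). By
Proposition~\ref{p:scaled} and its opposite, we may from now on specify their
objects and \(1\)-morphisms using Definition~\ref{d:maps}.

\subsection{Fibrations level by level}\label{s:levelwise}
Until \S\ref{s:conclusion}, a \emph{fibration} means an inner cocartesian map,
and \(\Fib(\B)\) denotes the core of \(\coCar^{\inn}(\B)\). Fibrations are
closed under composition and base change, and their fibers are
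\(\infty\)-categories.

\begin{prop}\label{p:levelwise}
A map \(X_\bullet\to\B_{[\bullet]}\) of simplicial \(\infty\)-categories comes
from a fibration if and only if \(X_0\to\B_{[0]}\) is a cocartesian fibration
and, for every \(m\), the last vertex of \([m]\) induces an equivalence
\begin{equation}\label{e:level}
X_m\xrightarrow{\ \simeq\ }\B_{[m]}\times_{\B_{[0]}}X_0 .
\end{equation}
\end{prop}

\begin{proof}
If \(X_\bullet=\E_{[\bullet]}\), then the map~\eqref{e:level} is an
equivalence on spaces of objects, and on mapping spaces it is
\[
\Map([m],\E(x,y))\to
\Map([m],\B(px,py))\times_{\B(px,py)^{\simeq}}\E(x,y)^{\simeq}.
\]
These maps are all equivalences exactly when \(\E(x,y)\to\B(px,py)\) is a
right fibration.

It remains to see that~\eqref{e:level} forces \(X_\bullet\) to come from an
\(\infty\)-bicategory. Fix \(n\) and put \(Y_m=\Map([n],X_m)\) and
\(Z_m=\Map([m],B_n)\), so that \(Y_m\simeq Z_m\times_{Z_0}Y_0\). By pasting
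pullbacks, \(Y_\bullet\) inherits the Segal condition from \(Z_\bullet\). It
inherits completeness, because the space of arrows of \(Y_\bullet\) lying over
invertible arrows of \(Z_\bullet\) is \(Z_0\times_{Z_0}Y_0=Y_0\). Finally, for
\(n=0\) it is constant, since \(Z_\bullet\) is.
\end{proof}

\begin{cor}\label{c:fiberwise}\leavevmode
\begin{enumerate}
\item A morphism of \(\Fib(\B)\) which is an equivalence on each fiber is an
equivalence.
\item A small cocone in \(\Fib(\B)\) which is a colimit on each fiber is a
colimit.
\item \(\Fib(\B)\) has finite limits, computed fiberwise. For \(K\in\Cat\) and
\(\E\in\Fib(\B)\) there is a fibration \(\E^K\) with fibers \(\Fun(K,\E_b)\)
such that \(\Map(\T,\E^K)\simeq\Map(K\times\T,\E)\) for \(\T\in\Fib(\B)\).
\end{enumerate}
\end{cor}

\begin{proof}
By~\eqref{e:level}, taking the \(m\)-th level is a functor
\(\Fib(\B)\to\coCar(\B_{[m]})\) which does not change the fibers. So (1)
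follows from (S).

For the same reason, a cocone \((\E^i\to\E)\) as in (2) is a colimit in
\(\Cat\) at each level. By Lemma~\ref{l:levels} it is a colimit of
\(\infty\)-bicategories over \(\B\). Up to equivalence every object of
\(\E_b\) comes from some \(\E^i_b\), so every cocartesian arrow of \(\E\)
comes from a cocartesian arrow of some \(\E^i\). Hence a map out of \(\E\)
over \(\B\) preserves cocartesian arrows if and only if its restrictions to
the \(\E^i\) do. This proves (2).

For (3), form the limit or the cotensor at each level in
\(\Cat_{/\B_{[m]}}\). Both operations commute with base change, so the result
is a fibration by Proposition~\ref{p:levelwise}. It has the universal property
in \(\Fib(\B)\) because its cocartesian arrows are detected componentwise.
\end{proof}

\section{The Grothendieck--Lurie correspondence}\label{s:correspondence}

We construct the functor \(\Un\) in \S\ref{s:un} and identify its values on
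corepresentable diagrams in \S\ref{s:free}, which shows that it is an
equivalence of \(\infty\)-categories. In \S\ref{s:conclusion} we add the
\(2\)-morphisms and the other three variances.

\subsection{Unstraightening}\label{s:un}
Let \(\U\) be the large \(\infty\)-bicategory of those arrows in \(\Catoo\)
which are representable right fibrations \(C_{/x}\to C\). We denote such an
object by \((C,x)\). The mapping \(\infty\)-category from \((C,x)\) to
\((D,y)\) is
\begin{equation}\label{e:U}
\Fun(C,D)\times_{\Fun(C_{/x},D)}\Fun(C_{/x},D_{/y})
\ \simeq\ \Fun(C,D)\times_D D_{/y}.
\end{equation}
The equivalence is evaluation at the terminal object \(\id_x\), whose
inclusion in \(C_{/x}\) is right anodyne. An arrow of \(\U\) is thus a pair
\((f,\alpha)\) with \(f\colon C\to D\) and \(\alpha\colon fx\to y\).

\begin{lemma}\label{l:universal}
The target functor \(\U\to\Catoo\) is a fibration, and \((f,\alpha)\) is
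cocartesian if and only if \(\alpha\) is invertible. Its core
\(\U_{[0]}\to\Cat\) is classified by the identity of \(\Cat\).
\end{lemma}

\begin{proof}
By~\eqref{e:U}, the functor is a right fibration on mapping
\(\infty\)-categories. If \(\alpha\) is invertible then \(C_{/x}\to D_{/y}\)
preserves the terminal object, and~\eqref{e:U} shows that precomposition with
\((f,\alpha)\) is a base change of precomposition with \(f\). So these arrows
are cocartesian. They provide all the required lifts, and by uniqueness of
lifts there are no others.

Let \(q\colon Z\to\Cat\) be classified by the identity, and let
\(V\subseteq\Fun([1],Z)\) be the full subcategory of arrows inverted by \(q\).
The target functor \(V\to Z\) is a cocartesian fibration. Indeed, a map from
\(x'\to x\) to \(y'\to y\) is cocartesian whenever \(x'\to y'\) is
\(q\)-cocartesian, because then
\(Z(y',z')\simeq Z(x',z')\times_{Z(x',z)}Z(y',z)\) for each \(z'\to z\) in
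\(V\). Hence the source and target map \(V\to Z\times_{\Cat}Z\) is a map of
cocartesian fibrations over the second factor \(Z\).

By (S) this map straightens to a functor \(Z\to\U_{[0]}\) over \(\Cat\),
sending \(x\in C\) to \(C_{/x}\to C\). The arrow of \(Z\) given by \(f\) and
\(\alpha\colon fx\to y\) transports \(\id_x\) to \(\alpha\), so it goes to
\((f,\alpha)\). The functor therefore preserves cocartesian arrows and is an
equivalence on fibers, so it is an equivalence.
\end{proof}

\begin{const}\label{con:un}
For \(F\colon\B\to\Catoo\) put \(\Un(F)=F^*\U\). To make this a functor of
\(F\), take \(F\colon[n]\times\B\to\Catoo\) and let \(\X=F^*\U\). Each
composite \(\X_{[m]}\to[n]\times\B_{[m]}\to[n]\) is a cocartesian fibration.
Up to equivalence, its cocartesian arrows are the cocartesian lifts of the
arrows \((i\to j,\id_b)\). By~\eqref{e:level} these come from level \(0\) by
degeneracy, so all simplicial operators preserve them. Thus
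\(\X_{[\bullet]}\to[n]\times\B_{[\bullet]}\) is a map of simplicial objects in
\(\coCar([n])\), which straightens to a sequence
\[
\Un(F_0)\to\dots\to\Un(F_n)
\]
of maps over \(\B\). These maps preserve cocartesian arrows, by composition
and cancellation of cocartesian arrows over \([n]\times\B_{[0]}\). Pullback
and straightening are natural in \([n]\) and \(\B\), so we have defined a map
of complete Segal spaces
\[
\Un\colon\Fun(\B,\Catoo)_{[0]}\longrightarrow\Fib(\B),
\]
natural in \(\B\). For \(\B=\ast\) it is the functor classifying
\(\U_{[0]}\to\Cat\), which is the identity by Lemma~\ref{l:universal}.
\end{const}

\begin{cor}\label{c:un}
There are equivalences \(\Un(F)_b\simeq F(b)\), natural in \(F\). The functor
\(\Un\) is conservative, preserves colimits, and satisfies
\(\Un(K\times F)\simeq K\times\Un(F)\) for \(K\in\Cat\).
\end{cor}

\begin{proof}
The first claim is naturality along \(b\colon\ast\to\B\). Together with (Y)
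and Corollary~\ref{c:fiberwise}, it shows that \(\Un\) is conservative and
preserves colimits and finite products. By naturality along \(\B\to\ast\), the
constant diagram \(K\) goes to \(K\times\B\).
\end{proof}

\subsection{Free fibrations}\label{s:free}

\begin{define}
An object \(t\) of a fibration \(\T\to\B\) is an \emph{origin} if, for every
\(z\in\T\), the \(\infty\)-category \(\T(t,z)\) has a terminal object and its
terminal objects are exactly the cocartesian arrows \(t\to z\).
\end{define}

\begin{example}\label{ex:origin}
The objects of \(\Un(h_b)\) are the arrows \(v\colon b\to c\).
By~\eqref{e:U}, the mapping \(\infty\)-category from \(\id_b\) to \(v\) is
\(\B(b,c)_{/v}\). By Lemma~\ref{l:universal}, an object \(g\Rightarrow v\) of
it is a cocartesian arrow exactly when this \(2\)-morphism is invertible. So
\(\id_b\) is an origin.
\end{example}

\begin{prop}\label{p:free}
If \(t\in\T_b\) is an origin, then for all \(K\in\Cat\) and
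\(\E\in\Fib(\B)\), restriction to \(K\times\{t\}\) is an equivalence
\[
\Map_{\Fib(\B)}(K\times\T,\E)\xrightarrow{\ \simeq\ }\Map(K,\E_b).
\]
\end{prop}

We deduce this from two lemmas.

\begin{lemma}\label{l:exist}
Every object \(e\) of a fibration \(p\colon\E\to\B\) is the image of an origin
under some morphism \(\T\to\E\) of \(\Fib(\B)\).
\end{lemma}

\begin{proof}
Unstraighten \(h_e=\E(e,-)\) over the base \(\E\). The composite
\(\Un(h_e)\to\E\to\B\) is a fibration. An arrow is cocartesian for it exactly
when it is cocartesian over \(\E\) and its image is \(p\)-cocartesian. Let
\(\T\subseteq\Un(h_e)\) be the full sub-bicategory on the \(p\)-cocartesian
arrows \(v\colon e\to y\). As \(p\)-cocartesian arrows compose, \(\T\) is
closed under cocartesian transport over \(\B\). So \(\T\to\B\) is a fibration,
and \(\T\to\E\) is a morphism of \(\Fib(\B)\) sending \(\id_e\) to \(e\).

By Example~\ref{ex:origin}, \(\T(\id_e,v)\) has terminal objects, and they are
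the arrows which are cocartesian over \(\E\). Such an arrow has image
equivalent to \(v\), so it is also cocartesian over \(\B\). Thus \(\id_e\) is
an origin of \(\T\to\B\).
\end{proof}

\begin{lemma}\label{l:unique}
A morphism \(\varphi\colon\T\to\T'\) of \(\Fib(\B)\) which takes an origin
\(t\in\T_b\) to an origin is an equivalence.
\end{lemma}

\begin{proof}
Every object of \(\T'\) is a cocartesian transport of \(\varphi t\), so
\(\varphi\) is essentially surjective. For \(z\in\T_c\), the map
\(\T(t,z)\to\T'(\varphi t,\varphi z)\) is a map of right fibrations over
\(\B(b,c)\) which takes a terminal object to a terminal object. It is
therefore an equivalence. For any \(y\in\T_a\), choose a cocartesian arrow
\(t\to y\). Precomposition gives a map
\[
\T(y,z)\longrightarrow\B(a,c)\times_{\B(b,c)}\T(t,z)
\]
of right fibrations over \(\B(a,c)\). It is an equivalence on maximal
subgroupoids, hence an equivalence. The same holds for the cocartesian arrow
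\(\varphi t\to\varphi y\), so \(\varphi\) is fully faithful.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:free}]
Replacing \(\E\) by \(\E^K\), we may assume \(K=\ast\). The claim is then that
\(T=(\T,t)\) is initial in the \(\infty\)-category of pairs \((\E,e)\) with
\(\E\in\Fib(\B)\) and \(e\in\E_b^{\simeq}\). This \(\infty\)-category has
finite limits by Corollary~\ref{c:fiberwise}(3).

Every morphism \((\E,e)\to T\) has a section, since its composite with the
morphism of Lemma~\ref{l:exist} is invertible by Lemma~\ref{l:unique}. Now let
\(Y\) be any pair and \(n\ge-1\), with \(S^{-1}=\varnothing\). A map
\(S^n\to\Map(T,Y)\) is the same as a morphism \(T\to Y^{S^n}\). A section of
\(T\times_{Y^{S^n}}Y\to T\) factors this morphism through the diagonal
\(Y\to Y^{S^n}\), so the given map factors through a point. Hence
\(\Map(T,Y)\) is contractible.
\end{proof}

\begin{cor}\label{c:cores}
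The functor \(\Un\colon\Fun(\B,\Catoo)_{[0]}\to\Fib(\B)\) is an equivalence.
\end{cor}

\begin{proof}
Its source is presentable, its target is locally small and it preserves
colimits, so it has a right adjoint \(\St\)
\cite[Proposition~5.5.2.2]{HTT}. For \(K\in\Cat\) and \(b\in\B\) we have
\begin{align*}
\Map(K,\St(\E)(b))&\simeq\Map(K\times h_b,\St(\E))\\
&\simeq\Map(K\times\Un(h_b),\E)\simeq\Map(K,\E_b),
\end{align*}
by (Y), Corollary~\ref{c:un}, and Proposition~\ref{p:free} applied to
Example~\ref{ex:origin}. The first and last equivalences are both given by
restriction to \(K\times\{\id_b\}\). So the composite is induced by the fiber
at \(b\) of the counit \(\Un\St(\E)\to\E\). The counit is therefore an
equivalence by Corollary~\ref{c:fiberwise}(1). Since \(\Un\) is conservative,
the triangle identity shows that the unit is one too.
\end{proof}

\subsection{Two-morphisms and the four variances}\label{s:conclusion}
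The \(\infty\)-bicategories in Theorem~\ref{t:main} can be rebuilt from their
cores. Say that an \(\infty\)-bicategory \(\A\) \emph{has cartesian tensors}
if it has an object \(1\) with all \(\A(X,1)\simeq\ast\), the functors
\(\Map([m],\A(X,-))\) on \(\A_{[0]}\) are corepresented by objects
\([m]\otimes X\), and the canonical maps exhibit \([m]\otimes X\) as a product
of \([m]\otimes1\) and \(X\) in \(\A_{[0]}\). Let
\(c\colon\Delta\to\A_{[0]}\) be the functor \([m]\mapsto[m]\otimes1\).

\begin{lemma}\label{l:rebuild}
If \(\A\) has cartesian tensors, then the cartesian fibration
\(\widetilde\A\to\Delta\) classified by \(\A_{[\bullet]}\) is equivalent over
\(\Delta\) to the full subcategory of the comma \(\infty\)-category
\(\A_{[0]}\downarrow c\) spanned by the projections \(c[m]\times X\to c[m]\).
The equivalence is natural in functors preserving \(1\) and the tensors.
\end{lemma}

\begin{proof}
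The objects of \(\widetilde\A\) are pairs \((m,X)\), and
\begin{equation}\label{e:tilde}
\Map((m,X),(n,Y))\simeq\Delta([m],[n])\times\Map([m],\A(X,Y)).
\end{equation}
So the full subcategories \(\A_{[0]}=\{(0,X)\}\) and
\(\Delta\simeq\{(m,1)\}\) are reflective, with reflections
\(\lambda(m,X)=[m]\otimes X\) and \(\sigma(m,X)=(m,1)\), and \(c\) is the
restriction of \(\lambda\) to \(\Delta\). Consider the functor
\[
\widetilde\A\to\A_{[0]}\downarrow c,\qquad
z\mapsto(\lambda z\to\lambda\sigma z).
\]
It lies over \(\Delta\), and its essential image consists of the projections.
A morphism from \(c[m]\times X\to c[m]\) to \(c[n]\times Y\to c[n]\) consists
of a map \([m]\to[n]\) and a map \([m]\otimes X\to Y\). On mapping spaces the
functor is the identity on the first factor of~\eqref{e:tilde} and the
adjunction equivalence on the second, so it is fully faithful.

Its value at \(z\) is one side of the square of unit maps on \(z\),
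\(\sigma z\), \(\lambda z\) and \(\lambda\sigma z\). Such squares span a full
subcategory of \(\Fun([1]\times[1],\widetilde\A)\) which projects equivalently
to \(\widetilde\A\). A functor preserving \(1\) and the tensors preserves this
subcategory, which gives the naturality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We first treat the cores. Corollary~\ref{c:cores} is the inner cocartesian
case. By Definition~\ref{d:maps}, \((-)^{\co}\) exchanges inner and outer
cocartesian maps, so
\[
\coCar^{\out}(\B)_{[0]}\simeq\Fib(\B^{\co})\simeq
\Fun(\B^{\co},\Catoo)_{[0]}.
\]
Applying \((-)^{\op}\) to fibrations in these two cases gives
\begin{align*}
\Car^{\inn}(\B)_{[0]}&\simeq\Fun(\B^{\op},\Catoo)_{[0]}
\simeq\Fun(\B^{\coop},\Catoo)_{[0]},\\
\Car^{\out}(\B)_{[0]}&\simeq\Fun(\B^{\coop},\Catoo)_{[0]}
\simeq\Fun(\B^{\op},\Catoo)_{[0]},
\end{align*}
where the second step in each line is \(F\mapsto(-)^{\op}\circ F^{\co}\). All
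four equivalences are natural in \(\B\). For \(\B=\ast\) each is the identity
of \(\Cat\), since in the last two cases we have taken opposites twice.

All eight \(\infty\)-bicategories of the theorem have cartesian tensors. These
are given by \([m]\times F\) for diagrams, by (Y), and by \([m]\times\E\) for
fibrations, by the definition of their mapping \(\infty\)-categories.
Restriction and base change preserve the tensors and the terminal objects. In
particular the cosimplicial object \(c\) for \(\B\) is pulled back from the
one for \(\ast\), on both sides. Our four equivalences of cores therefore
identify the objects \(c\), naturally in \(\B\). By Lemma~\ref{l:rebuild} they
induce natural equivalences of the cartesian fibrations
\(\widetilde\A\to\Delta\), hence of the simplicial objects
\(\A_{[\bullet]}\). By Lemma~\ref{l:levels}, these are natural equivalences of
\(\infty\)-bicategories.
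\end{proof}

\end{document}
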